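\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Continuum limit and statistically induced phase transition\\ of one-dimensional relativistic anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the compact lattice formulation of the relativistic anyon field in 1+1 dimensions.
We prove that, when the statistical parameter $\theta$ scales with the lattice spacing $a$, the spectrum converges to that of complex $\phi^4$ theory with the coupling $g+4\theta^2/(3\pi a^2)$.
At weak coupling we determine the onset chemical potential in the infinite volume limit.
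It follows that the anyon field without any potential is massive for small $\theta\neq0$, and that a statistically induced phase transition takes place at an explicit critical value of $\theta$.
\end{abstract}

\section{Introduction}

Anyons acquire an arbitrary phase $e^{i\theta}$ under exchange \cite{LM,Wilczek}.
On a line they can be written as bosons whose hopping depends on the density \cite{Kundu,Keilmann}, so the statistics acts as an interaction.
In non-relativistic lattice models, numerical and approximate calculations show that this interaction drives quantum phase transitions \cite{Keilmann,Greschner,Bonkhoff25}.
Normal ordering and a gradient expansion give a continuum theory with the contact repulsion $2(1-\cos\theta)/a$ \cite{Bonkhoff21}.

The relativistic scalar anyon field was introduced by Yamamoto \cite{Yamamoto}.
He derived a path integral and simulated a non-compact discretization, which loses the $2\pi$-periodicity in $\theta$.
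He also wrote down the compact, periodic lattice Hamiltonian, but not its path integral.
The simulation showed no phase transition.
The existence of such a transition and the non-perturbative continuum limit were left open, and to our knowledge they have remained so.
Solvable relativistic anyons are known \cite{Fresta}, but they generalize Dirac fermions and obtain a mass from a gauge field.
The calculation of Ref.~\cite{Bonkhoff21} does not carry over, because the relativistic vacuum contains pairs on all scales.

In this paper, we answer both questions for the compact Hamiltonian near the continuum limit.
Let $g$ be the bare quartic coupling.
Theorem~\ref{thm1} states that, for $\theta=O(a)$, the theory has the same limiting spectrum and partition function as an ordinary scalar field with the coupling
\begin{equation}
\lambda=g+\frac{4\theta^2}{3\pi a^2}.
\end{equation}
This holds for any size of $\lambda$.
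Theorem~\ref{thm2} treats the infinite volume limit at weak coupling.
For the field with no potential at all, it gives a gap and the onset chemical potential
\begin{equation}
\mu_c\sim\frac{|\theta|}{\pi a}\sqrt{\frac83\log\frac1{|\theta|}}\qquad(\theta\to0).
\end{equation}
At fixed chemical potential, it gives a transition from positive density to exactly zero density as $|\theta|$ increases.

For the infinite volume limit we use the purity bootstrap from the recent proof of the Haldane gap \cite{Haldane}; see also Refs.~\cite{Grover,Lu}.
A gap does not by itself exclude a finite density of strongly bound particles.
We therefore extend the bootstrap to real chemical potential, where its spatial transfer operator is no longer self-adjoint.
All results are analytic, and no simulation is used.

\section{Commutation relation}

We set $a=1$ and take a ring with an even number $N\ge4$ of sites.
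The scalar field is $q_x\in\mathbb R^2$, also written as the complex number $r_xe^{i\alpha_x}=\sqrt2\,\phi_x$.
The number operator $n_x=-i\partial/\partial\alpha_x$ has integer eigenvalues, and $Q=\sum_xn_x$ is the total charge.
The anyon field and its commutation relation are
\begin{equation}
\Phi_x=\phi_x\exp\Big(i\theta\sum_{y<x}\big(n_y-\tfrac12\big)\Big),\qquad
\Phi_x\Phi_y=e^{i\theta\sgn(x-y)}\Phi_y\Phi_x .
\end{equation}
The operator $\Phi_x^\dagger\Phi_{x+1}$ moves one unit of charge from $x$ to $x+1$ with the phase $\theta(n_x-\frac12)$.
This is the compact discretization of Ref.~\cite{Yamamoto} with symmetric ordering.
Other orderings add a constant phase, which can be removed on an open chain.

Put $\nu_x=(n_x+n_{x+1})/2$.
In the move just described,
\begin{equation}\label{change}
\nu_x-\big(n_x-\tfrac12\big)=\text{the change of }\tfrac14\textstyle\sum_yn_y^2 .
\end{equation}
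Conjugation by $\exp(i\theta\sum_y n_y^2/4)$ therefore turns the gradient term $\sum_x|\Phi_{x+1}-\Phi_x|^2$ into
\begin{equation}
K_\theta=\frac12\sum_x\Big[(r_{x+1}-r_x)^2+r_xr_{x+1}|1-U_x|^2\Big],\qquad
U_x=e^{i(\alpha_{x+1}-\alpha_x)}e^{i\theta\nu_x}.
\end{equation}
We use this expression on all $N$ bonds.
The two factors of $U_x$ commute, and
\begin{equation}\label{Weyl}
U_xU_{x-1}=e^{i\theta}U_{x-1}U_x .
\end{equation}
The Hamiltonian is
\begin{equation}
H=H(\theta,m^2,g)=\sum_x\Big(-\frac12\Delta_x+\frac{m^2}2r_x^2+\frac g4r_x^4\Big)+K_\theta,\qquad g\ge0,
\end{equation}
defined by its quadratic form on $C_c^\infty$.
It commutes with $Q$ and with charge conjugation $\alpha_x\to-\alpha_x$.

Equation~\eqref{Weyl} is a magnetic flux in the space of occupation numbers, and it costs energy.
The following is a discrete version of the standard magnetic lower bounds \cite{AHS}.
Here $|\psi|$ is the absolute value of the wave function in the variables $(r_x,n_x)$.
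Throughout, $c$ and $C$ are positive constants that may change from line to line.

\begin{lemma}\label{hardy}
For $|\theta|/\pi\le s\le1$,
\begin{equation}
\langle\psi,K_\theta\psi\rangle\ge(1-s^2)\langle|\psi|,K_0|\psi|\rangle+cs|\theta|\Big\langle\psi,\sum_xr_x^2\,\psi\Big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Fix all radii and put $u=|\psi|$.
Let $\mathcal G_x=\|(1-U_x|_{\theta=0})u\|^2$ and $\mathcal F_x=\|(1-U_x)\psi\|^2-\mathcal G_x$.
Then
\begin{equation}\label{split}
\langle\psi,K_\theta\psi\rangle-(1-s^2)\langle u,K_0u\rangle
=\frac12\sum_x\Big[s^2(r_{x+1}-r_x)^2\|u\|^2+r_xr_{x+1}(\mathcal F_x+s^2\mathcal G_x)\Big].
\end{equation}
The moves $U_{x-1}$ and $U_x$ divide $\mathbb Z^N$ into square lattices.
On an edge $e=(n,n')$, let $\gamma_e\in[-\pi,\pi]$ be the gauge-invariant phase difference of $\psi$.
Put $\mathcal G=\mathcal G_{x-1}+\mathcal G_x$ and $\mathcal F=\mathcal F_{x-1}+\mathcal F_x$, so that
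\[
\mathcal G=\sum_e(u(n)-u(n'))^2,\qquad
\mathcal F=\sum_eu(n)u(n')|1-e^{i\gamma_e}|^2\ge c\sum_eu(n)u(n')\gamma_e^2 .
\]
With a suitable orientation, $\operatorname{curl}\gamma\equiv|\theta|$ modulo $2\pi$ on each plaquette $p$.
If $\operatorname{curl}\gamma\ne|\theta|$, then $|\operatorname{curl}\gamma|\ge\pi$.
In either case $|\theta|\le\operatorname{curl}\gamma+C\sum_{e\in p}\gamma_e^2$.

Let $u_p$ be the minimum of $u$ on the corners of $p$.
We multiply by $u_p^2$ and sum by parts.
Both plaquettes $p,p'$ next to $e$ satisfy $u_p^2,u_{p'}^2\le u(n)u(n')$, so
\[
|\theta|\sum_pu_p^2\le\sum_e|\gamma_e|\,|u_p^2-u_{p'}^2|+C\mathcal F\le C\sqrt{\mathcal F\mathcal G}+C\mathcal F .
\]
Also $\|u\|^2\le2\sum_pu_p^2+C\mathcal G$.
Hence $s|\theta|\,\|u\|^2\le C(\mathcal F+s^2\mathcal G)$.
Now use $r_x^2\le2r_xr_y+(r_x-r_y)^2$ for the neighbor $y$ with the smaller radius, sum over $x$, and compare with Eq.~\eqref{split}.
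\end{proof}

\section{Path integral}

Let $g>0$ in this section.
We allow a site-dependent chemical potential and write $H_v=H-\sum_xv_xn_x$.
With $u=e^{i\theta n/4}$, define the one-site operators
\[
a_+=u\bar qu,\quad b_+=uqu,\quad a_-=a_+^\dagger,\quad b_-=b_+^\dagger,\quad
h_z=-\tfrac12\Delta+\big(1+\tfrac{m^2}2\big)r^2+\tfrac g4r^4-zn .
\]
Then $H_v=\sum_xh_{v_x}-\frac12\sum_{x}\sum_{\sigma=\pm}a_{\sigma,x}b_{\sigma,x+1}$.
The Dyson expansion in the last term and the Feynman--Kac formula give
\begin{equation}\label{path}
\Tr e^{-\beta H_v}=\int\! Dn\,Dr\;e^{i\theta\mathcal X}\prod_{\rm hops}\frac{r_xr_{x+1}}2\,
\exp\Big(-\!\int_0^\beta\! d\tau\sum_x\Big[\frac{n_x^2}{2r_x^2}+\Big(1+\frac{m^2}2\Big)r_x^2+\frac g4r_x^4-v_xn_x\Big]\Big).
\end{equation}
Here $Dr$ is the measure on closed paths of the radial part of planar Brownian motion.
The symbol $Dn$ sums over closed histories of the integers $n_x$, with Lebesgue measure for the hopping times.
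The phase is $\mathcal X=\sum_{\rm hops}\sigma\nu_x$.
At $\theta=0$ all weights are nonnegative and their sum is finite, so Eq.~\eqref{path} converges absolutely.

By Eq.~\eqref{change}, $\mathcal X$ is a sum with one element of $\mathbb Z+\frac12$ for each hop.
The number of hops is even, since each hop changes the parity of the charge on the odd sites.
Thus $\mathcal X$ is an integer, and every weight is $2\pi$-periodic in $\theta$.

We now group the expansion by bonds, as was done for spin chains in Ref.~\cite{Haldane}.
A bond history $\zeta$ is a finite set of times with signs, and carries a factor $\frac12$ per hop in its measure.
Let $X_z(\zeta,\zeta')$ be the one-site trace of $e^{-\beta h_z}$ with $b_\sigma$ inserted at the times of $\zeta$ and $a_\sigma$ at the times of $\zeta'$.
The integral of $|X_z|^2$ is bounded by a two-site partition function with $\theta=0$ and $v=\pm\re z$.
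So $X_z$ is a Hilbert--Schmidt operator, entire in $z$.
Complex conjugation of wave functions sends $n$ to $-n$, fixes $u$, and exchanges $a_\sigma$ with $b_\sigma$.
Therefore
\begin{equation}\label{transfer}
\Tr e^{-\beta H_v}=\Tr X_{v_1}\cdots X_{v_N},\qquad X_z^\dagger=X_{-\bar z}.
\end{equation}
Although space inversion is broken, $X_z$ is self-adjoint for imaginary $z$.
This is related to reflection positivity for parafermions \cite{JP}.

\section{Continuum limit}

For a reference mass $M>0$, we define
\begin{equation}
\omega_k=\sqrt{M^2+4\sin^2(k/2)},\qquad
G(M)=\int_{-\pi}^\pi\frac{dk}{4\pi\omega_k},\qquad
\lambda=g+\frac{4\theta^2}{3\pi}.
\end{equation}
Let $\Lambda=\log(1/M)$, so that $G(M)\sim\Lambda/(2\pi)$ as $M\to0$.
The free Hamiltonian $H^0=H(0,M^2,0)$ has the ground energy $E^0=E_N^0=\sum_k\omega_k$.
For an arbitrary fixed $C_1\ge2$, we consider the scaling region
\begin{equation}\label{region}
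\begin{gathered}
C_1^{-1}\le MN,\ M\beta\le C_1,\qquad\lambda\le C_1M^2,\\
|m^2-M^2|\le C_1\lambda\Lambda,\qquad v_x^2\le(1-C_1^{-1})M^2+C_1\lambda ,
\end{gathered}
\end{equation}
with real $v_x$.

\begin{theorem}\label{thm1}
There are bounded functions $c_0(M)$ and $c_2(M)$ with the following property.
Define the bosonic Hamiltonian
\begin{equation}
H'=H(0,m^2+2c_2\theta^2,\lambda)+c_0\theta^2N ,
\end{equation}
and let $\delta=1/120$.
If Eq.~\eqref{region} holds and $M$ is small enough, depending only on $C_1$, then
\begin{equation}\label{Zcomp}
\big|\log\Tr e^{-\beta H_v}-\log\Tr e^{-\beta H'_v}\big|\le M^\delta .
\end{equation}
The $j$th eigenvalues of $H_v$ and $H'_v$ differ by at most $M^{1+\delta}$ whenever one of them is below $E^0+M\Lambda^3$.
\end{theorem}

To take the continuum limit, put $M=aM_{\rm ph}$, $g=a^2g_{\rm ph}$, $\theta=a\vartheta$, and
\begin{equation}
m^2=M^2-4\lambda G(M)-2c_2\theta^2 ,
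\end{equation}
with $aN$ fixed.
Up to a constant, $H'/a$ is then the usual Wick-ordered lattice approximation to complex $\phi^4$ theory, whose convergence is classical \cite{Simon}.
The excitation energies of $H/a$ therefore converge to those of this theory on a circle, with the coupling $g_{\rm ph}+4\vartheta^2/(3\pi)$.

We prove Theorems~\ref{thm1} and~\ref{thm2} for $g>0$, with estimates uniform in $g$.
The case $g=0$ follows by adding $\frac\epsilon4\sum_x(r_x^2-4G(M))^2$ and letting $\epsilon\downarrow0$, since all min-max values converge monotonically.
In this section constants may depend on $C_1$, and $X\lesssim Y$ means $X\le C\Lambda^CY$.
Note that $|\theta|\le CM$ and $N\le C/M$.

\subsection{Large fields}

Let $\rho=\max_xr_x$.

\begin{lemma}\label{large}
In the region \eqref{region},
\[
H_v\ge E^0-CM\Lambda^2,\qquad\Tr e^{-\beta(H_v-E^0)}\le e^{C\Lambda^2},\qquad
\Tr 1_{\rho>\Lambda^3}\,e^{-\beta(H_v-E^0)}\le e^{-c\Lambda^5}.
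\]
The same bounds hold for $H'_v$.
\end{lemma}

\begin{proof}
Put $\mathcal H(z)=(1-z)H_v+zH(\theta,M^2,g)$ and $z_0=-1/(2C_1)$.
For $z_0\le z\le1$, its squared mass is at least $M^2-C\lambda\Lambda$.
Its chemical potential $\tilde v=(1-z)v$ satisfies $\tilde v_x^2\le M^2+C\lambda$.

Replacing $\psi$ by $|\psi|$ does not increase the one-site terms.
We use Lemma~\ref{hardy} with $s=C_2\Lambda|\theta|$, together with $r^4/4\ge C_2\Lambda r^2-C_2^2\Lambda^2$.
For large $C_2$, these raise the squared mass above $\tilde v_x^2$.
The operator $-\frac12\Delta-\tilde vn+\frac12\tilde v^2r^2$ is a magnetic Laplacian, so the ordinary diamagnetic inequality gives
\[
\mathcal H(z)\ge\inf\operatorname{spec}\Big(-\frac12\sum_x\Delta_x+(1-s^2)K_0\Big)-Cg\Lambda^2N
=\sqrt{1-s^2}\sum_k2\Big|\sin\frac k2\Big|-Cg\Lambda^2N .
\]
The right side is at least $E^0-CM\Lambda^2$.

For $z_0/2\le z\le1$, we have $\mathcal H(z)=p\mathcal H(1)+(1-p)\mathcal H(z_0)$ with $p\ge c$.
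By Eq.~\eqref{path}, the partition function of $\mathcal H(1)$ is at most that of $H^0$.
Thus $\Tr e^{-\beta(\mathcal H(z)-E^0)}\le e^{C\Lambda^2}$.

Finally consider the entire function $F(z)=\Tr1_{\rho>\Lambda^3}e^{-\beta(\mathcal H(z)-E^0)}$.
The Trotter formula and H\"older's inequality give $\|e^{-\beta\mathcal H(z)}\|_1\le\Tr e^{-\beta\mathcal H(\re z)}$.
So $|F|\le e^{C\Lambda^2}$ for $z_0/2\le\re z\le1$.
On $\re z=1$, both $\theta$ and $\im z$ enter Eq.~\eqref{path} only through phases.
There $|F|$ is at most its value for $H^0$.
This is at most $CNe^{-c\Lambda^5}$, because the free thermal field is Gaussian with variance at most $C\Lambda$.
The three-lines theorem gives $F(0)\le e^{-c\Lambda^5}$.

Apart from a constant of order $M$, $H'_v$ satisfies the same hypotheses with a larger $C_1$.
\end{proof}

\subsection{Local potential}

Let $\omega$ be the convolution operator with symbol $\omega_k$.
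The ground state of $H^0$ is $\Omega\propto e^{-q\cdot\omega q/2}$, and $dP=\Omega^2dq$ is Gaussian.
For $\psi=f\Omega$,
\[
\langle\psi,(H^0-E^0)\psi\rangle=D(f):=\frac12\int|\nabla f|^2dP .
\]
Norms of functions such as $f$ refer to $P$.
We use two standard facts.
The first is hypercontractivity \cite{Nelson,Simon}: a polynomial $F$ of degree $d$ obeys $\|F\|_p\le(p-1)^{d/2}\|F\|_2$ for $p\ge2$, and hence
\begin{equation}\label{tail}
P(|F|>t\|F\|_2)\le Ce^{-ct^{2/d}} .
\end{equation}
The second is the logarithmic Sobolev inequality \cite{Gross}, in the form
\begin{equation}\label{LSI}
\int F|f|^2dP\le\frac2MD(f)+\|f\|_2^2\log\int e^FdP\qquad(F\text{ real}).
\end{equation}

The covariance of each field component is $\Gamma_N(y)=\sum_l\Gamma(y+lN)$, where
\begin{equation}\label{kappa}
\Gamma(y)=\int_{\mathbb R}\frac{dk_0}{2\pi}\frac{e^{-\kappa|y|}}{2\sinh\kappa},\qquad2\cosh\kappa=2+M^2+k_0^2,
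\end{equation}
and $\Gamma(0)=G(M)$.
This formula gives
\begin{equation}\label{grad}
|\Gamma(y+1)-\Gamma(y)|\le\frac{Ce^{-cM|y|}}{1+|y|}.
\end{equation}

We call a polynomial of bounded degree on the infinite chain \emph{local} if
\[
u=\sum k(y_1,\dots,y_d)\,q_{y_1}\cdots q_{y_d},\qquad\sum|k|\,(1+\max_i|y_i|)^{1/8}\le C
\]
uniformly in $M$.
Component indices are suppressed.
Its translates $u_x$ are evaluated on periodic configurations.
Products of local polynomials are local, and so is $\sum_x\partial u_x/\partial q_0$.

The \emph{local potential} $[u](z)$, $z\in\mathbb R^2$, is defined by summing over all partial pairings in each monomial.
A pair is replaced by $\Gamma(y_i-y_j)-\Gamma(0)$ times the Kronecker delta of the components, and an unpaired field is replaced by $z$.
The coefficients of $[u]$ do not depend on $N$.
They are bounded uniformly in $M$, since $|\Gamma(y)-\Gamma(0)|\le C\log(2+|y|)$.

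\begin{lemma}\label{local}
If $\sum_x|\xi_x|\le C$ and $|\xi_x|\le C/T$ with $1\le T\le N$, then
\[
\Big\|\sum_x\xi_x\big(u_x-[u](q_x)\big)\Big\|_2\lesssim T^{-1/8}.
\]
\end{lemma}

\begin{proof}
Expand a monomial in Wick products with respect to $P$, and let $Y=\max|y_i|$.
In each Wick product, replace every $q_{x+y_i}$ by $q_x$.
By Wick's theorem, the covariance of the errors at $x$ and $x'$ is $\lesssim\sum_{y}|\Gamma_N(x-x'+y)-\Gamma_N(x-x')|$.
Here $y$ runs over a bounded number of values with $|y|\le2Y$.
By Eq.~\eqref{grad}, the sum over $x'$ is $\lesssim Y$.
The weighted error thus has norm $\lesssim\min(1,Y/T)^{1/2}$.

Undoing the Wick ordering gives $[u](q_x)$ with $\Gamma_N$ in place of $\Gamma$.
By Eq.~\eqref{grad}, this changes each pair factor by $\lesssim\min(1,Y/N)$.
Both errors are $\lesssim(Y/T)^{1/8}$, and we sum them against $|k|$.
\end{proof}

We next introduce the polynomials that occur in the Hamiltonian.
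Write $q^\perp=(-q_2,q_1)$ and $\nu_x=-iR_x$, where $R_x=\frac12(\partial_{\alpha_x}+\partial_{\alpha_{x+1}})$.
Put
\[
j_x=q_x\times(q_{x+1}-q_x),\qquad p_x=q_x\cdot q_{x+1},\qquad
b_x=\tfrac12\big[q_x\times(\omega q)_x+q_{x+1}\times(\omega q)_{x+1}\big].
\]
Both $j_x$ and $p_x$ commute with $\nu_x$, and $R_x\Omega=-b_x\Omega$.
We have the exact identity
\begin{equation}\label{exact}
K_\theta-K_0=\sum_x\big[j_x\sin\theta\nu_x+p_x(1-\cos\theta\nu_x)\big].
\end{equation}
The vector field $A=\sum_xj_xR_x$ has the components $A_x=\frac12(j_{x-1}+j_x)q_x^\perp$.
We remove its gradient part by a corrector, as in homogenization theory:
\begin{equation}
w=\sum_xj_xb_x,\qquad S(q)=\int_0^\infty w(e^{-t\omega}q)\,dt,\qquad B=A-\nabla S .
\end{equation}

The function $S$ is a sum of translates of a local quartic polynomial.
To see this, put $T=1+t$.
The Cauchy--Schwarz and Parseval relations give
\[
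\sum_y|k(y)|(1+|y|)^{1/8}\le CT^{5/8}\big(\|\hat k\|_2+T^{-1}\|\hat k'\|_2\big).
\]
Since $|\omega_k'|\le1$ and $\omega_k\ge c|k|$, the right side is $O(T^{1/8})$ for $e^{-t\omega}$.
It is $O(T^{-7/8})$ for $\omega e^{-t\omega}$ and for the lattice gradient of $e^{-t\omega}$.
Each term of $j_xb_x$ contains one gradient and one $\omega$.
Its weighted norm at time $t$ is therefore $O(T^{-3/2})$, which is integrable.

The field $B$ is divergence-free with respect to $P$:
\begin{equation}\label{div}
\nabla\cdot(\Omega^2B)=0 .
\end{equation}
Indeed, $\nabla\cdot A=0$ and $\omega q\cdot A=w=\omega q\cdot\nabla S$.
The quadratic form $\Delta S$ is invariant under translations and $O(2)$, so it is even under space inversion.
But $w$ and $S$ are odd under space inversion.
Hence $\Delta S=0$, and Eq.~\eqref{div} follows.

Symmetry also gives $[B_0]=0$ and $[\partial_{\alpha_0}S]=0$.
The first polynomial is odd under inversion about the site $0$.
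The second is rotation invariant and odd under charge conjugation.

The induced interaction will be the local potential of the sextic polynomial
\begin{equation}\label{u}
u_x=\tfrac12\big(p_xb_x^2+|\nabla_xS|^2-2A_x\cdot\nabla_xS\big).
\end{equation}
By rotation invariance, $[u]=c_6|z|^6+c_4|z|^4+c_2|z|^2+c_0$.
This defines $c_0$ and $c_2$ in Theorem~\ref{thm1}.
To find $c_6$ and $c_4$, we expand around a constant field, $q_x=z+\xi_x$, to second order.
With $y_x=z\times\xi_x$, the leading terms are
\[
j_x\simeq y_{x+1}-y_x,\qquad b_x\simeq\tfrac12\big[((\omega-M)y)_x+((\omega-M)y)_{x+1}\big].
\]
The quadratic part of $w$ is $\frac12\sum_x(y_{x+1}-y_{x-1})((\omega-M)y)_x$, which vanishes by antisymmetry.
Since $e^{-t\omega}$ maps constant fields to constant fields, $\nabla S=O(\xi^2)$.
Also $A=O(\xi)$.
Only the first term of Eq.~\eqref{u} contributes to this order.
We obtain $c_6=0$ and
\begin{equation}\label{c4}
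c_4=\frac12\int_{-\pi}^\pi\frac{dk}{2\pi}\cos^2\frac k2\,\frac{(\omega_k-M)^2}{2\omega_k}=\frac1{3\pi}+O(M).
\end{equation}

\subsection{Unitary transformation}

Let $\psi=f\Omega$ be supported in $\mathcal S=\{\rho\le2\Lambda^3\}$, where every local polynomial is $\lesssim1$.
Put $h=e^{i\theta S}f$ and $\mathcal E(h)=D(h)+M\|h\|_2^2$.
Then $\mathcal E(f)\lesssim\mathcal E(h)$.
We prove
\begin{equation}\label{form}
\big|\langle f\Omega,H_vf\Omega\rangle-\langle h\Omega,H'_vh\Omega\rangle\big|\lesssim M^{1/112}\mathcal E(h).
\end{equation}

First we expand Eq.~\eqref{exact} to second order in $\theta\nu_x$.
For any $J\ge1$, the remainder on one bond has expectation value
\[
\lesssim\langle\psi,\min(|\theta\nu_x|^3,\theta^2\nu_x^2)\psi\rangle
\le|\theta|^3J\|\nu_x\psi\|^2+\theta^2\|1_{|\nu_x|>J}\,\nu_x\psi\|^2 .
\]
From $\nu_x\psi=-i(R_xf-b_xf)\Omega$ we get
\[
\|1_{|\nu_x|>J}\,\nu_x\psi\|\le\|R_xf\|_2+J^{-1}\|\nu_xb_x\psi\|\lesssim\|R_xf\|_2+J^{-1}\|f\|_2 .
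\]
Moreover $\sum_x\|R_xf\|_2^2\lesssim D(f)$.
With $J=M^{-1/3}$, the total remainder is $\lesssim M^{2/3}\mathcal E(f)$.

The second-order term is $\frac12\theta^2\sum_x\int p_x|R_xf-b_xf|^2dP$.
Dropping $R_xf$ changes it by $\lesssim M\mathcal E(f)$.
The first-order term is $\theta\int\im(\bar fA\cdot\nabla f)\,dP$.
Substituting $f=e^{-i\theta S}h$ in the retained terms gives
\begin{equation}\label{gauge}
\begin{split}
D(f)+\theta\int\im(\bar fA\cdot\nabla f)\,dP&+\frac{\theta^2}2\sum_x\int p_xb_x^2|f|^2dP\\
&=D(h)+\theta\int\im(\bar hB\cdot\nabla h)\,dP+\theta^2\sum_x\int u_x|h|^2dP .
\end{split}
\end{equation}
The chemical potential keeps its form and produces the extra potential $\mathcal U_1=\theta\sum_xv_x\partial_{\alpha_x}S$.

Next we bound the term with $B$.
Let $P_t$ be the Ornstein--Uhlenbeck semigroup of $D$.
It is a contraction and satisfies $\|h-P_th\|_2^2\le tD(h)$ and $\nabla P_t=e^{-t\omega}P_t\nabla$.
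We split $\bar h=(\bar h-P_T\bar h)+P_T\bar h$ with $T=M^{-1/2}$.
The first part contributes $\lesssim|\theta|\sqrt{TN}\,D(h)\lesssim M^{1/4}D(h)$.
For the second part, Eq.~\eqref{div} gives
\begin{equation}\label{Bterm}
\Big|\theta\int P_T\bar h\;B\cdot\nabla h\,dP\Big|
=\Big|\theta\int h\,(e^{-T\omega}B)\cdot P_T\nabla\bar h\,dP\Big|
\le\Big(2D(h)\int\mathcal U_2|h|^2dP\Big)^{1/2},
\end{equation}
where $\mathcal U_2=\theta^2|e^{-T\omega}B|^2$.

Let also $\mathcal U_3=\theta^2\sum_x(u_x-[u](q_x))$.
Each $\mathcal U_i$ has degree at most six and obeys
\[
|\mathcal U_i|\lesssim M\ \text{ on }\mathcal S,\qquad\|\mathcal U_i\|_2\lesssim M^{1+1/8}.
\]
For $\mathcal U_1$ and $\mathcal U_3$, the second bound is Lemma~\ref{local} with weights of order $1/N$.
For $\mathcal U_2$, the kernel of $e^{-T\omega}$ has bounded sum and maximum $O(1/T)$.
Lemma~\ref{local} and hypercontractivity then give $\|(e^{-T\omega}B)_x\|_4\lesssim M^{1/16}$, which suffices.

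By Eq.~\eqref{tail}, the set $\mathcal B=\{|\mathcal U_i|>M^{1+1/16}\}$ has probability at most $\exp(-M^{-1/56})$.
Equation~\eqref{LSI} with $F=M^{-1/56}1_{\mathcal B}$ gives $M\int_{\mathcal B}|h|^2dP\le2M^{1/56}\mathcal E(h)$.
Hence
\[
\int|\mathcal U_i||h|^2dP\lesssim M^{1/56}\mathcal E(h).
\]
The only term that is not an error is $\theta^2\sum_x[u](q_x)$.
By Eq.~\eqref{c4}, it equals $H'-H(0,m^2,g)$ up to an error $\lesssim M^2$ on $\mathcal S$.
This proves Eq.~\eqref{form}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
On $\mathcal S$, the potential $H'-H^0$ is $\lesssim M$ in absolute value.
The chemical potential term is $\lesssim\sqrt{MD(h)}\,\|h\|_2$.
So $D(h)\le2\langle h\Omega,(H'_v-E^0)h\Omega\rangle+CM\Lambda^C\|h\|_2^2$.
We now apply the min-max principle to Eq.~\eqref{form}.
The Dirichlet eigenvalues of $H_v$ and $H'_v$ on $\mathcal S$ differ by $\lesssim M^{1+1/112}$ whenever one of them is below $E^0+2M\Lambda^3$.

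To remove the boundary, take a unit vector $\psi$ in the spectral subspace $H_v\le E^0+M\Lambda^3$.
Lemma~\ref{large} gives $\|1_{\rho>\Lambda^3}\psi\|^2\le e^{C\Lambda^3-c\Lambda^5}$.
Choose Lipschitz functions of $\rho$ with $\chi^2+\tilde\chi^2=1$, where $\chi=1$ for $\rho\le\Lambda^3$ and $\chi=0$ outside $\mathcal S$.
They commute with $K_\theta$ and $n_x$, so
\[
H_v=\chi H_v\chi+\tilde\chi H_v\tilde\chi-\tfrac12|\nabla\chi|^2-\tfrac12|\nabla\tilde\chi|^2 .
\]
With the lower bound of Lemma~\ref{large}, the Rayleigh quotient of $\chi\psi$ exceeds that of $\psi$ by at most $e^{-c\Lambda^5}$.
The Dirichlet and true eigenvalues therefore agree to this accuracy.
The same holds for $H'_v$, which proves the statement about eigenvalues.

By Lemma~\ref{large} at $\beta/2$, the remaining eigenvalues contribute at most $e^{-\beta E^0-c\Lambda^3}$ to either trace.
The trial state $\Omega$ gives $\Tr e^{-\beta H'_v}\ge e^{-\beta E^0-C\Lambda^2}$.
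Equation~\eqref{Zcomp} follows.
\end{proof}

\section{Phase transition}

We now determine $M$ from the bare parameters by the gap equation
\begin{equation}\label{gapeq}
M^2=m^2+4\Big(g+\frac{4\theta^2}{3\pi}\Big)G(M).
\end{equation}
It has a unique positive solution if $\lambda>0$, since $G$ decreases from $+\infty$ to $0$.
Let $E_N$ be the ground energy of $H$.

\begin{theorem}\label{thm2}
For every $\eta\in(0,1)$ there is $\epsilon>0$ such that, if $M\le\epsilon$ and $\lambda\le\epsilon M^2$, the following hold for all sufficiently large even $N$.
\begin{itemize}
\item[(a)] The ground state of $H$ is unique and neutral, the spectral gap is at least $(1-\eta)M$, and
\[
H-E_N\ge(1-\eta)M\,|Q| .
\]
\item[(b)] For $\mu\ge(1+\eta)M$, we have $\inf\operatorname{spec}(H-\mu Q)\le E_N-\eta M^2N/2$.
Every ground state of $H-\mu Q$ has density $\langle Q\rangle/N\ge\eta M/4$.
\end{itemize}
\end{theorem}

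Thus the onset chemical potential $\mu_c$ lies between $(1-\eta)M$ and $(1+\eta)M$.
The exact vanishing of the density below the onset is called the Silver Blaze property \cite{Cohen}.
For two-dimensional bosons it has been observed numerically \cite{Kadoh}.

\begin{corollary}
(i) For $m=g=0$ and $\theta\to0$,
\begin{equation}
\mu_c\sim\frac{|\theta|}\pi\sqrt{\frac83\log\frac1{|\theta|}},
\end{equation}
and the spectral gap at large $N$ is at least $(1-o(1))\mu_c$.

(ii) For every $\eta\in(0,1)$ there is $\theta_0>0$ with the following property.
Let $\mu>0$ be small enough, $m^2\ge0$, $g>0$, and $m^2+4gG(\mu)\le(1-\eta)\mu^2$.
Define
\begin{equation}\label{thetac}
\theta_c^2=\frac{3\pi}4\Big(\frac{\mu^2-m^2}{4G(\mu)}-g\Big).
\end{equation}
As $N\to\infty$, the ground-state density stays positive for $|\theta|\le(1-\eta)\theta_c$.
It is exactly zero for $(1+\eta)\theta_c\le|\theta|\le\theta_0$.
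\end{corollary}

The density therefore cannot be analytic in $\theta$.
This is the statistically induced phase transition.

\begin{proof}
If $m^2\ge0$ and $m,g,\theta$ are small, then $M$ is small and $\lambda/M^2\le1/(4G(M))$ is small.
So Theorem~\ref{thm2} applies.
For (i), Eq.~\eqref{gapeq} reads $M^2\sim\frac8{3\pi^2}\theta^2\log(1/M)$, and hence $\log M\sim\log|\theta|$.

For (ii), put $F(x)=(m^2+4\lambda G(x))/x^2$, so that $F(M)=1$.
The function $F$ decreases, and $x^3F(x)$ increases because $xG(x)$ does.
In the first range of $\theta$ we have $F(\mu)\le1-\eta^2$, so $M\le(1-\eta^2)^{1/3}\mu$.
In the second range $F(\mu)\ge1+\eta^2$, so $M\ge(1+\eta^2)^{1/3}\mu$.
Apply Theorem~\ref{thm2} with $\eta^2/10$ in place of $\eta$.
\end{proof}

\subsection{Finite-size criterion}

Write $Z(N,\beta,z)=\Tr e^{-\beta(H-zQ)}=\Tr X_z^N$.
For a summable sequence $p_1\ge p_2\ge\dots\ge0$, we call $d=\sum_{i>1}p_i/p_1$ its defect.
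Raising the sequence to a power $b\ge1$ gives a defect at most $d^b$, and
\begin{equation}\label{purity}
1+d\le\Big(\sum p_i\Big)^2\Big/\sum p_i^2 .
\end{equation}
Let $d_s(N,\beta)$ be the supremum over real $y$ of the defect of the eigenvalues of $X_{iy}^N\ge0$.
Let $d_t(N,\beta,\mu)=e^{\beta E_N}Z(N,\beta,\mu)-1$.
If $d_t(N,\beta,0)<1$, the ground state is unique, and it is neutral by charge conjugation.
In that case
\begin{equation}\label{dt}
d_t(N,2\beta,\mu)\le d_t(N,\beta,\mu)^2,\qquad|e^{\beta E_N}Z(N,\beta,iy)-1|\le d_t(N,\beta,0).
\end{equation}
The next lemma is the purity bootstrap of Ref.~\cite{Haldane}, in the form we need.

\begin{lemma}\label{boot}
There is an absolute constant $C_0$ with the following property.
Suppose that, for some even $L$ and some $\gamma>0$,
\begin{equation}\label{seed}
\max\big\{d_t(L,L,0),\ d_t(2L,L,0),\ L|E_{2L}-2E_L|\big\}\le e^{-\gamma L}/C_0 .
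\end{equation}
Then, for all even $N\ge L$, the ground state is unique and the gap is at least $\gamma$.
There is a number $e_\infty$ such that $N|E_N-e_\infty N|\le10^{-3}$ for these $N$.
Also $d_s(N,\beta)\le e^{-\gamma N}$ if $\beta=2^kL\le N$.
\end{lemma}

\begin{proof}
Let $L_k=2^kL$, and let $\epsilon_k$ be the left side of Eq.~\eqref{seed} at $L_k$.
Assume that it is small.
For $N,\beta\in\{L_k,2L_k\}$, Eq.~\eqref{dt} gives
\begin{equation}\label{Zk}
Z(N,\beta,iy)=\exp\big(-\beta NE_{L_k}/L_k+O(\epsilon_k)\big).
\end{equation}
By Eq.~\eqref{purity}, $d_s(L_k,\beta)=O(\epsilon_k)$ for both values of $\beta$.
Hence Eq.~\eqref{Zk} extends to all even $N\in[L_k,4L_k]$.
Applying Eq.~\eqref{purity} in the time direction, we find for these $N$
\[
d_t(N,L_k,0)=O(\epsilon_k),\qquad L_k|E_N-NE_{L_k}/L_k|=O(\epsilon_k).
\]
Squaring gives $d_t(N,2L_k,0)=O(\epsilon_k^2)$ and $d_s(2L_k,2L_k)=O(\epsilon_k^2)$.
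Comparing $Z(4L_k,2L_k,0)$ with $Z(2L_k,2L_k,0)^2$ then gives $2L_k|E_{4L_k}-2E_{2L_k}|=O(\epsilon_k^2)$.
Thus $\epsilon_{k+1}\le C\epsilon_k^2$, and for large $C_0$ we obtain $\epsilon_k\le e^{-\gamma L_k}/C_0$ for all $k$.

The gap follows from $d_t(N,L_k,0)\le e^{-\gamma L_k}$.
The bound on $d_s$ follows from $d_s(L_k,L_k)\le e^{-\gamma L_k}$.
The energy bound follows by summing $|E_{L_{k+1}}/L_{k+1}-E_{L_k}/L_k|\le\epsilon_k/L_k^2$.
\end{proof}

We now extend the bootstrap to real chemical potential.
By Eq.~\eqref{transfer}, the squared Hilbert--Schmidt norm $\|X_\mu^N\|_2^2$ is a partition function on $2N$ sites, with $v=\mu$ on one half and $v=-\mu$ on the other.
Like $Z(N,\beta,\mu)$, it is even and convex in $\mu$.
An imaginary part of $\mu$ only inserts the unitary operator $e^{i\beta Q\im\mu}$.
Therefore
\begin{equation}\label{strip}
|\Tr X_z^N|\le\Tr X_\mu^N,\qquad\|X_z^N\|_2\le\|X_\mu^N\|_2\qquad(0\le\re z\le\mu).
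\end{equation}

\begin{lemma}\label{realmu}
Assume Eq.~\eqref{seed}, and subtract $e_\infty N$ from $H$.
Let $\beta_0=2^kL$, $N_0=4^kL$, $\mu_0>0$, and $w_0\ge1$.
Suppose that, at $\beta_0$ and for all even $N\in[N_0,4N_0]$,
\begin{equation}\label{seed2}
Z(N,\beta_0,\mu_0)\le1.01,\qquad\|X_{\mu_0}^N\|_2\le e^{w_0}.
\end{equation}
Then, with an absolute constant $C$ and for all even $N\ge N_0$,
\[
H-E_N\ge\Big(1-\frac{Cw_0}{\gamma N_0}\Big)\mu_0|Q| .
\]
\end{lemma}

\begin{proof}
We may assume that $w_0/(\gamma N_0)$ is small.
With a large absolute constant $C_3$, put
\[
N_j=4^jN_0,\quad\beta_j=2^j\beta_0,\quad w_{j+1}=2w_j+2,\quad\mu_{j+1}=(1-\delta_j)\mu_j,\quad\delta_j=\frac{C_3w_j}{\gamma N_j}.
\]
Then $\sum_j\delta_j\le Cw_0/(\gamma N_0)$.
We show that Eq.~\eqref{seed2} at level $j$ implies it at level $j+1$.

Write an even $N\in[4N_j,16N_j]$ as a sum of four even numbers in $[N_j,4N_j]$.
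Let $Y_1,\dots,Y_4$ be the corresponding powers of $X_z$ at $\beta_j$, and define
\[
F(z)=Y_1Y_2Y_3Y_4-(\Tr Y_1)(\Tr Y_2)(\Tr Y_3)\,Y_4 .
\]
On the imaginary axis, the $Y_i$ are even powers of one self-adjoint operator.
Lemma~\ref{boot} then gives $\|F\|_1=\prod_i\Tr Y_i-\Tr\prod_iY_i\le Ce^{-\gamma N_j}$.
In the strip $0\le\re z\le\mu_j$, Eq.~\eqref{strip} bounds both $\|F\|_2$ and $|\Tr F|$ by $Ce^{4w_j}$.
By the three-lines theorem, both are at most $Ce^{4w_j-\delta_j\gamma N_j}\le10^{-3}$ at $z=\mu_{j+1}$.
Hence, at $\beta_j$,
\[
Z(N,\beta_j,\mu_{j+1})\le1.01^4+10^{-3},\qquad\|X_{\mu_{j+1}}^N\|_2\le e^{w_j+1}.
\]
Since $2\beta_j|E_N|\le10^{-3}$, the first bound gives $d_t\le0.05$.

We now double $\beta$.
By Eq.~\eqref{dt}, $d_t\le0.0025$, and so $Z\le1.01$.
The Hilbert--Schmidt norm is at most squared, since its square is a partition function.
This completes the induction.

At every level, the neutral ground state contributes at least $0.999$ to $Z\le1.01$.
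So every other eigenvalue of $H-\mu_jQ$ exceeds $E_N$.
Charge conjugation gives the same for $H+\mu_jQ$.
\end{proof}

\subsection{Zero density}

We prove Theorem~\ref{thm2}(a) by checking Eqs.~\eqref{seed} and~\eqref{seed2}.
Here $o(\cdot)$ refers to $M\to0$ and $\lambda/M^2\to0$, with $MN$ and $M\beta$ in a fixed compact subset of $(0,\infty)$.
We subtract the same constant per site from $H$ and $H'$.
By Eq.~\eqref{gapeq}, it can be chosen so that, with $G=G(M)$,
\begin{equation}\label{V}
H'=H^0+V,\qquad V=\sum_x\Big[\frac\lambda4(r_x^4-8Gr_x^2+8G^2)+c_2\theta^2(r_x^2-2G)\Big].
\end{equation}
Since $\Gamma_N(0)-G=O(1)$, $V/(\lambda N)$ is an averaged Wick polynomial with leading coefficient $\frac14$ and bounded lower coefficients.

Nelson's estimate \cite{Simon} gives $\int e^{-V/(\lambda N)}dP\le C$, uniformly in $M$.
We recall the reason.
Keeping the modes $|k|\le JM$, with $J\ge2$, gives a Wick polynomial bounded below by $-C\log^2J$.
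The discarded part has norm $O(J^{-1/4})$, so Eq.~\eqref{tail} makes the lower tail decay faster than any exponential.

Equation~\eqref{LSI} and H\"older's inequality now give $t(H^0-E^0)+V\ge-C\lambda N=-o(M)$ for every fixed $t>0$.
Also $\langle\Omega,V\Omega\rangle=o(M)$.
With Theorem~\ref{thm1}, we obtain
\begin{equation}\label{free}
\begin{gathered}
E_N=E^0_N+o(M),\\
\Tr e^{-\beta(H_v-E_N)}\le(1+o(1))\Tr e^{-\beta'(H^0_{v'}-E_N^0)},\qquad\beta'=(1-\tfrac\eta4)\beta,\quad v'=\frac v{1-\eta/4}.
\end{gathered}
\end{equation}
We take $\mu_0=(1-\eta/2)M$, so that $\mu_0'\le(1-\eta/4)M$.

Three estimates for the free field are needed.
Let $0\le\mu\le(1-\eta/4)M$ and $M\beta\ge1$, and let $MN$ be large.
Constants may depend on $\eta$, but not on $MN$ or $M\beta$.
First, the product over the modes gives
\begin{equation}\label{f1}
\log\Tr e^{-\beta(H^0-\mu Q-E_N^0)}\le CMNe^{-\beta(M-\mu)} .
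\end{equation}
Second, let $e^0=\int\omega_k\,dk/2\pi$ and take $\kappa$ from Eq.~\eqref{kappa}.
As $M\to0$ with $MN\to\ell$,
\begin{equation}\label{f2}
N(E_N^0-e^0N)=\frac N\pi\int_{\mathbb R}\log(1-e^{-N\kappa})\,dk_0=O(\ell e^{-\ell})+o(1).
\end{equation}
Third, the free transfer operator satisfies
\begin{equation}\label{f3}
\|X_\mu^N\|_2^2\le e^{CM\beta}\,Z(N,\beta,\mu)^2 .
\end{equation}

To prove Eq.~\eqref{f3}, we use the Gaussian formula $Z\propto\prod_{k_0}\det(\omega^2+(k_0+iv)^2)^{-1}$ with $k_0\in2\pi\mathbb Z/\beta$.
Define $\kappa=\kappa_1+i\kappa_2$ by $2\cosh\kappa=2+M^2+(k_0+i\mu)^2$ and $\kappa_1>0$.
Put $\xi=\sin^2\kappa_2/\sinh^2\kappa_1$.
Each determinant is the trace of a product of $2\times2$ transfer matrices, minus $2$.
It is $2\cosh N\kappa-2$ for the uniform ring.
For the ring with two opposite halves it is
\[
2|\cosh N\kappa|^2+2\,\frac{1-\xi}{1+\xi}\,|\sinh N\kappa|^2-2=\frac{4(\sinh^2N\kappa_1-\xi\sin^2N\kappa_2)}{1+\xi}.
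\]
Therefore
\[
\frac{\|X_\mu^N\|_2^2}{Z(N,\beta,\mu)^2}=\prod_{k_0}\frac{(1+\xi)(\cosh N\kappa_1-\cos N\kappa_2)^2}{\sinh^2N\kappa_1-\xi\sin^2N\kappa_2}.
\]
Let $W=M^2-\mu^2+k_0^2$.
The real and imaginary parts of the equation for $\kappa$ give $\sinh^2\kappa_1\ge W$ and $\xi\le\mu^2/W$.
Each factor is thus at most
\[
(1+\xi)\Big(1+\frac4{N^2W}\Big)\Big(1-\frac\xi{N^2W}\Big)^{-1}\le\exp\frac{CM^2}{M^2+k_0^2}.
\]
The product over $k_0$ gives Eq.~\eqref{f3}.

We can now choose the parameters.
Put $\gamma=(1-\eta)M$, and let $L$ be an even integer nearest to $\ell/M$.
By Eqs.~\eqref{free}--\eqref{f2}, the left side of Eq.~\eqref{seed} is at most $C\ell e^{-(1-\eta/4)\ell}+o(1)$.
So Eq.~\eqref{seed} holds for a large fixed $\ell$.

Next we fix a large $k$ in Lemma~\ref{realmu}.
The right side of Eq.~\eqref{f1} is then $O(4^k\ell e^{-c2^k\ell})$, which is small.
By Eqs.~\eqref{free}--\eqref{f3}, Eq.~\eqref{seed2} holds with $w_0=C2^k\ell$.
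The loss $Cw_0/(\gamma N_0)=O(2^{-k})$ is below $\eta/2$.
Finally, with $\ell$ and $k$ fixed, we take $\epsilon$ so small that the $o(1)$ terms are negligible.
Lemmas~\ref{boot} and~\ref{realmu} give Theorem~\ref{thm2}(a).

\subsection{Finite density}

We keep the normalization \eqref{V}.
Since $X_0^2\ge0$, we have $Z(N,\beta,0)\le Z(L,\beta,0)^{N/L}$ for even $N\ge L$.
Let $\beta\to\infty$.
For large $\ell$ and small $\epsilon$, Eqs.~\eqref{free} and~\eqref{f2} give
\begin{equation}\label{lower}
E_N/N\ge E_L/L\ge e^0-\eta M^2/4 .
\end{equation}

Let $\mu=(1+\eta)M$, and let $z\in\mathbb R^2$ be a unit vector.
We use the normalized trial state
\[
\psi=f\Omega,\qquad f=e^{-i\theta S}h,\qquad h\propto\exp\Big((Mz+i\mu z^\perp)\cdot\sum_xq_x\Big).
\]
The measure $|\psi|^2dq$ is $P$ shifted by $z$.
We have $D(h)=N(M^2+\mu^2)/2$.
We also have $\langle Q\rangle=\mu N$, because $S$ commutes with $Q$.

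The functions $\nu_x\psi/\psi$, $\nu_x^2\psi/\psi$, and $R_xf/(Mf)$ are polynomials with uniformly summable coefficients.
Their moments are therefore $\lesssim1$, uniformly in $N\ge1/M$.
It follows that the third-order remainder in Eq.~\eqref{exact} is $\lesssim M^3$ per site.
So is the effect of dropping $R_xf$ from the second-order term.

We may thus use Eq.~\eqref{gauge}.
Its middle term is $\theta\mu\sum_xz^\perp\cdot\langle B_x\rangle$, which vanishes by space inversion.
By Wick's theorem, $\langle u_x\rangle-\langle[u](q_x)\rangle\to0$ as $N\to\infty$.
The potential \eqref{V} contributes $O(\lambda)$ per site.
Altogether,
\begin{equation}
\limsup_{N\to\infty}\frac{\langle\psi,(H-\mu Q)\psi\rangle}N\le e^0-\frac{\mu^2-M^2}2+C\lambda+CM^3\Lambda^C<e^0-\frac34\eta M^2
\end{equation}
for small $\epsilon$.
With Eq.~\eqref{lower}, this is the energy bound in Theorem~\ref{thm2}(b) at $\mu=(1+\eta)M$.

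The ground energy is even and concave in $\mu$, so the bound persists for larger $\mu$.
By concavity, the charge of every ground state at such $\mu$ is at least $(\eta M^2N/2)/((1+\eta)M)\ge\eta MN/4$.
This completes the proof of Theorem~\ref{thm2}.

\section{Comments}

The compact anyon Hamiltonian violates Lorentz symmetry at first order in $\theta$.
For $\theta=a\vartheta$, this violation disappears from the limiting spectrum.
The exchange phase also tends to zero, and the statistics survives as a finite repulsion.
This explains, within the scaling region, the repulsive effect reported in Ref.~\cite{Yamamoto}.
A similar production of $\phi^4$ from higher-order terms is known as weak universality \cite{HX}.
The integral \eqref{c4} runs over the whole Brillouin zone, so we expect a different coefficient for other discretizations, including the non-compact one.

Theorem~\ref{thm2} is restricted to small $\theta$ and weak coupling.
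It locates the transition to leading order, but does not determine its order.
The spectral gap is bounded only from below, whereas the onset is bounded from both sides.
The phase structure at $\theta$ of order one remains open, and the representation \eqref{path} still has a sign problem.

The simulation of Ref.~\cite{Yamamoto} used $ga^2=1$ at nonzero temperature, which is outside the range treated here.
Equation~\eqref{thetac} shows where a numerical search with the compact Hamiltonian should be made.
It requires low temperature, and a bare coupling so small that the bosonic mass lies below the chemical potential.

\end{document}
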